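\documentclass[aps,prl,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\Hop}{\Delta H_{\text{open}}}
\newcommand{\Hcl}{\Delta H_{\text{closed}}}
\begin{document}
\title{Optimal Information-Theoretic Limits of Coherent Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Touchette-Lloyd inequality states that feedback improves on the open-loop reduction of entropy by at most the mutual information between system and controller. It is shown that this inequality fails for coherent quantum controllers, and an optimal inequality that contains it is derived. For every joint state of system and controller, a variational formula gives the largest advantage of feedback, to within one bit in any dimension and exactly when the system is enlarged by a large uncorrelated register. In that limit the advantage equals the mutual information if and only if the discord vanishes, and it is infinite if and only if the state is entangled. With $b$ bits of mutual information, the largest advantage on a $d$-level system is $v(b)\log d$ to within eight bits, where $v$ is the sharp Pinsker curve. Thus $\log\log d$ bits can be worth almost $\log d$ bits, even for a classical system under unitary control. Consequences for two-qubit gates and for one-qubit controllers are worked out.
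\end{abstract}

\pacs{03.67.-a, 02.30.Yy, 89.70.+c}
\maketitle

A controller that has observed a system can remove more of its entropy than one that acts blindly. Touchette and Lloyd \cite{tl1,tl2} bounded the difference by the mutual information between the system $X$ and the controller $C$,
\begin{equation}
\Hcl\le\Hop+I(X;C).\label{tl}
\end{equation}
Their result has since been carried over to repeated actuations \cite{cao}, to steady states in continuous time \cite{leighton}, and to quantum systems steered by a classical measurement record \cite{kawabata,sagawa}. Reference \cite{tl1} also asserts its validity in the quantum domain, where a controller may store and use its information coherently \cite{lloyd}. For such controllers, bounds on work and dissipation are known \cite{zurek,horowitz}, including tight ones for actuations that cannot move the system out of equilibrium in open loop \cite{ji}. These bounds do not compare closed with open loop for an arbitrary actuation. In this Letter we make that comparison. We show that Eq.~(\ref{tl}) can be violated by an unbounded amount, and we replace it by a bound which holds for all controllers, reduces to Eq.~(\ref{tl}) for classical ones, and is optimal state by state. We then determine what a given amount of mutual information can be worth. The results are applied to the partial swap of two qubits and to controllers consisting of a single qubit.

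Our model is the following. The plant $X$ has $d\ge2$ levels $\ket0,\dots,\ket{d-1}$, and the controller $C$ has any finite dimension. Observation leaves them in a joint state $\rho$. An {\it actuation} is a quantum channel ${\cal N}$ from $XC$ to the same $d$-level plant, whose final state we denote by $X'$. The classical model of Refs.~\cite{tl1,tl2} is the case where $\rho$ is diagonal and ${\cal N}$ is a transition matrix $p(x'|x,c)$.

Uncertainty is measured by the von Neumann entropy in bits. We write $\eta(t)=-t\log t$ and $H(Y)=\Tr\eta(Y)$ for any positive operator $Y$, and we set $\kappa=2\max\eta<1.062$. The binary entropy and binary relative entropy are $h(p)$ and $D(p\|q)$, and $T(\rho,\tau)=\frac12\|\rho-\tau\|_1$ is the trace distance. We use the standard facts \cite{nc} that $H$ is concave and subadditive, that it does not decrease under unital channels such as dephasing, and that relative entropy and trace distance do not increase under channels. If $Y+Y'$ is a state, the usual bounds on the entropy of a mixture give
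\begin{equation}
H(Y)-\kappa/2\le H(Y+Y')\le H(Y)+H(Y').\label{mix}
\end{equation}
We also use Audenaert's inequality \cite{aud}: the entropies of two $d$-level states at trace distance $T$ differ by at most $\lambda T+h(T)$, where throughout
\[
\lambda\equiv\log(d-1).
\]

In {\it open-loop} control the plant and the controller start uncorrelated. As in Ref.~\cite{tl2}, we take the best open-loop performance over all states $\alpha$ of the plant and $\sigma$ of the controller,
\begin{equation}
\Hop=\max_{\alpha,\sigma}\big[H(\alpha)-H({\cal N}(\alpha\otimes\sigma))\big].\label{open}
\end{equation}
By concavity a pure $\sigma$ is optimal, which is Theorem 1 of Ref.~\cite{tl1}. Fixing $\alpha$ to be the actual state of the plant would only enlarge the violations found below.

The uncertainty principle restricts open-loop control in a way that has no classical counterpart. Let the controller consist of registers $C_1$ and $C_2$, the second with $d$ levels. Let $P$ be a projector on $C_1$, let $V_0,\dots,V_{d-1}$ be unitaries on $C_1$, and let $S$ swap $X$ with $C_2$. Consider the actuation given by the unitary
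\begin{equation}
U=\big[P\otimes S+(1-P)\otimes1\big]\sum_x\proj x\otimes V_x\label{gate}
\end{equation}
on plant and controller alone. When the plant is at level $x$, it is swapped out if $C_1$ passes the test $P_x=V_x^\dagger PV_x$. The gate is of limited use in open loop if no single state of $C_1$ can pass many of these tests.

{\it Theorem 1.---}Let $0\le q\le1$, and suppose that $\sum_x(\Tr P_x\sigma-q)^2\le K^2$ for every state $\sigma$ of $C_1$. Then the actuation (\ref{gate}) has
\begin{equation}
\Hop\le q\log d+\kappa(K+1).\label{th1}
\end{equation}

{\it Proof.---}Fix $\alpha$ and a controller state with marginal $\sigma$ on $C_1$. Put $r_x=\alpha_{xx}$ and $\delta_x=\Tr P_x\sigma-q$. Tracing out $C_1$ removes the cross terms between $P$ and $1-P$. The final state of the plant is therefore $Y+Y'$, where $Y'\ge0$ comes from the swapped branch and
\[
Y_{xy}=\alpha_{xy}\Gamma_{xy},\qquad\Gamma_{xy}=\Tr[(1-P)V_x\sigma V_y^\dagger].
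\]
Here $\Gamma$ is a Gram matrix with diagonal $g_x=1-q-\delta_x$. Hence $\Gamma_{xy}=\sqrt{g_xg_y}\,\hat\Gamma_{xy}$ with $\hat\Gamma$ positive and of unit diagonal, and entrywise multiplication by $\hat\Gamma$ is a unital channel. With $F=\text{diag}(\sqrt{g_x})$, Eq.~(\ref{mix}) gives
\[
H(X')\ge H(Y)-\kappa/2\ge H(F\alpha F)-\kappa/2 .
\]
Let $E=\sqrt{1-F^2}$. The two terms of $\alpha=\sqrt\alpha F^2\sqrt\alpha+\sqrt\alpha E^2\sqrt\alpha$ have the same spectra as $F\alpha F$ and $E\alpha E$, so $H(\alpha)\le H(F\alpha F)+H(E\alpha E)$. By dephasing,
\begin{align*}
H(E\alpha E)&\le\sum_x\eta\big(r_x(q+\delta_x)\big)\\
&=\sum_x\big[(q+\delta_x)\eta(r_x)+r_x\eta(q+\delta_x)\big]\\
&\le q\log d+K\kappa+\kappa/2 .
\end{align*}
The last line uses the Cauchy-Schwarz inequality and $\eta(r)=2\sqrt r\,\eta(\sqrt r)\le\kappa\sqrt r$. Together these estimates give Eq.~(\ref{th1}).

In {\it closed-loop} control the actuation acts on the correlated state $\rho$, and $\Hcl=H(X)-H({\cal N}(\rho))$. For the gate (\ref{gate}), let $q=\Tr P/\dim C_1$ lie strictly between 0 and 1, and take
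\begin{align}
\rho&=\frac1d\sum_x\proj x\otimes\sigma_x\otimes\proj0,\label{state}\\
\sigma_x&=p\,\frac{P_x}{\Tr P}+(1-p)\,\frac{1-P_x}{\Tr(1-P)} .\nonumber
\end{align}
In this state the plant is classical and nothing is entangled. Each $\sigma_x$ has entropy $\log\dim C_1-D(p\|q)$, and the final state of the plant is $p\proj0+(1-p)1/d$. Thus
\begin{equation}
I(X;C)\le D(p\|q),\qquad\Hcl\ge p\log d-h(p).\label{closed}
\end{equation}

Now let $\gamma_0,\dots,\gamma_d$ be anticommuting Hermitian unitaries on $C_1$. Choose $P=(1+\gamma_d)/2$ and $V_x=(\gamma_d+\gamma_x)/\sqrt2$, so that $P_x=(1+\gamma_x)/2$ and $q=1/2$. The identity $(\sum_xa_x\gamma_x)^2=\sum_xa_x^2$ for real $a_x$ gives the known uncertainty relation $\sum_x(\Tr\gamma_x\sigma)^2\le1$ \cite{ww}, so Theorem 1 applies with $K=1/2$. With $p=1$ we find
\begin{equation}
\Hcl-\Hop\ge\tfrac12\log d-1.6,\quad I(X;C)\le1.\label{counter}
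\end{equation}
This contradicts Eq.~(\ref{tl}) for every $d\ge37$. The second law is respected, since the extracted entropy ends up in the controller. The entropy balance used in Ref.~\cite{tl1} also remains true. What fails is the next step there, which bounds the remaining terms of the balance by their maximum over uncorrelated inputs. Reference \cite{tl2} justifies this step classically by conditioning on the value of $C$, but a coherent controller has no such value.

The correct bound conditions on a hidden classical variable instead. An {\it ensemble} $\{p_z,\alpha_z,\sigma_z\}$ consists of probabilities, plant states and controller states. It defines a separable state and a mean entropy,
\[
\tau=\sum_zp_z\,\alpha_z\otimes\sigma_z,\qquad s=\sum_zp_zH(\alpha_z).
\]
The pairs $(\tau,s)$ form the convex hull of a compact set in finite dimension. This hull is compact, and continuous ensembles add nothing to it. For $\mu\ge0$ define
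\begin{align}
J_\mu(\rho)&=\min_{(\tau,s)}\big[H(X)-s+\mu\,T(\rho,\tau)\big],\label{Jmu}\\
J(\rho)&=\min_{(\tau,s):\ \tau=\rho}\big[H(X)-s\big],\label{J}
\end{align}
with $J=\infty$ if $\rho$ is entangled. Thus $J$ is the least information $I(X;Z)$ carried by a classical variable $Z$ given which plant and controller are independent. It is a one-sided relative of Wyner's common information \cite{wyner}, and quantities of this kind occur in the simulation of measurements \cite{whbh}. We compare it with the largest advantage that the state can give,
\[
G(\rho)=\sup_{\cal N}\,(\Hcl-\Hop).
\]
We also consider the enlarged plant $XR$, where $R$ is an $n$-level register that is maximally mixed and uncorrelated with $XC$. The resulting state $\rho_n$ has the same mutual information as $\rho$. Our main result is the following.

{\it Theorem 2.---}(a) For every state $\rho$, every actuation and every ensemble, with $T=T(\rho,\tau)$,
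\begin{align}
\Hcl\le{}&\Hop+H(X)-s\nonumber\\
&+\lambda T+h(\min\{T,\tfrac12\}).\label{main}
\end{align}
(b) For every state the bound is optimal up to an absolute constant:
\begin{equation}
|G(\rho)-J_\lambda(\rho)|\le1 .\label{onebit}
\end{equation}
(c) We have $G(\rho_n)\le J(\rho)$ for all $n$, and
\begin{equation}
\lim_{n\to\infty}G(\rho_n)=J(\rho).\label{limit}
\end{equation}
If $\rho$ is at trace distance $T_0$ from the set of separable states, then $G(\rho_n)=T_0\log n+O(1)$.

{\it Proof.---}(a) Concavity and Eq.~(\ref{open}) give
\[
H({\cal N}(\tau))\ge\sum_zp_zH({\cal N}(\alpha_z\otimes\sigma_z))\ge s-\Hop .
\]
The states ${\cal N}(\rho)$ and ${\cal N}(\tau)$ are at distance at most $T$, so Audenaert's inequality yields Eq.~(\ref{main}).

(b) Part (a) gives $G\le J_\lambda+1$. For the converse, write $T(\rho,\tau)=\max_{0\le M\le1}\Tr M(\rho-\tau)$. The expression in Eq.~(\ref{Jmu}) is then affine in $M$ and in $(\tau,s)$, and both range over compact convex sets. By the minimax theorem, for each $\mu$ there is one operator $0\le M\le1$ such that
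\begin{equation}
H(X)-H(\alpha)+\mu\Tr M(\rho-\alpha\otimes\sigma)\ge J_\mu(\rho)\label{dual}
\end{equation}
for all $\alpha$ and $\sigma$. Take $\mu=\lambda$ and the actuation
\begin{equation}
{\cal N}_M(\omega)=m\proj0+(1-m)\pi,\qquad m=\Tr M\omega,\label{test}
\end{equation}
where $\pi$ is maximally mixed on the levels other than $\ket0$. Its output entropy is $h(m)+\lambda(1-m)$. Therefore
\begin{equation}
\Hop\le\max_{\alpha,\sigma}\big[H(\alpha)-\lambda\Tr(1-M)(\alpha\otimes\sigma)\big],\label{testopen}
\end{equation}
while $\Hcl\ge H(X)-\lambda\Tr(1-M)\rho-1$. Subtracting and using Eq.~(\ref{dual}) gives $G\ge J_\lambda-1$.

(c) Replacing $\alpha_z$ by $\alpha_z\otimes1/n$ turns an ensemble for $\rho$ into one for $\rho_n$, with the same $T$ and the same entropy difference. Part (a) with $T=0$ then gives $G(\rho_n)\le J(\rho)$.

For the converse, fix $\mu$ and the operator $M$ of Eq.~(\ref{dual}). Put $\Lambda=\log(nd-1)$ and $\epsilon=\mu/\Lambda$, with $n$ so large that $\epsilon\le1/2$. On the enlarged plant use the actuation
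\[
\omega\mapsto(\tfrac12+\epsilon m)\proj0+(\tfrac12-\epsilon m)\pi,\quad m=\Tr(M\otimes1_R)\omega ,
\]
where $\pi$ is now maximally mixed on $nd-1$ levels. Its output entropy is $\Lambda/2-\mu m+h(\frac12+\epsilon m)$. A state of $XR$ with marginal $\alpha$ on $X$ has entropy at most $H(\alpha)+\log n$, whereas the plant in $\rho_n$ has entropy exactly $H(X)+\log n$. Equation (\ref{dual}) thus gives
\[
G(\rho_n)\ge J_\mu(\rho)-\big[1-h(\tfrac12+\epsilon)\big].
\]
Hence $\liminf_nG(\rho_n)\ge B\equiv\sup_\mu J_\mu(\rho)$. If $B$ is finite, the minimizers in Eq.~(\ref{Jmu}) satisfy $H(X)-s\le B$ and $T\le(B+\log d)/\mu$. Any limit point as $\mu\to\infty$ has $\tau=\rho$, so $J\le B$. This proves Eq.~(\ref{limit}).

Finally, $|J_\Lambda(\rho_n)-\Lambda T_0|\le\log d$. For the upper bound, extend an ensemble of the separable state nearest to $\rho$. For the lower bound, use $s\le\log nd$ and note that tracing out $R$ preserves separability and does not increase $T$. Part (b) now gives the last claim.

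Using a separating functional to design a task follows the method of Refs.~\cite{pw,takagi}, and a related conversion of entanglement witnesses into entropic advantages appears in Ref.~\cite{bwy}. Here the method gives the size of the advantage as well as its existence. It also identifies the domain of validity of Eq.~(\ref{tl}). A state has {\it zero discord} \cite{oz} if
\begin{equation}
\rho=\sum_cp_c\,\alpha_c\otimes\proj c\label{qc}
\end{equation}
for some orthonormal basis of the controller.

{\it Theorem 3.---}For every state, $J(\rho)\ge I(X;C)$, with equality if and only if $\rho$ has zero discord. Hence Eq.~(\ref{tl}) holds for all actuations of all the enlarged plants $XR$ if and only if $\rho$ has zero discord.

{\it Proof.---}We may assume that $\rho$ is separable. Take an optimal ensemble in Eq.~(\ref{J}) and form $\omega=\sum_zp_z\,\alpha_z\otimes\sigma_z\otimes\proj z$ on $XCZ$. Since $I(X;C|Z)=0$, the chain rule and strong subadditivity give
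\[
J=I(X;Z)=I(X;C)+I(X;Z|C)\ge I(X;C).
\]
For a state of the form (\ref{qc}), the choice $Z=C$ gives equality.

Conversely, suppose that $I(X;Z|C)=0$. By the structure theorem of Ref.~\cite{hjpw}, the controller space splits as $\bigoplus_jA_j\otimes B_j$ in such a way that $\omega=\bigoplus_jw_j\,\omega_{XA_j}\otimes\omega_{B_jZ}$. Fix $j$ with $w_j>0$ and a value $z$ that has positive probability in $\omega_{B_jZ}$. Project $\omega$ onto block $j$ and value $z$, and trace out $B_j$. By the splitting, the result is a positive multiple of $\omega_{XA_j}$. By the definition of $\omega$, it is $\alpha_z$ tensored with an operator on $A_j$. So each $\omega_{XA_j}$ is a product, and $\rho$ is a mixture of products whose controller states have orthogonal supports. Diagonalizing these states gives Eq.~(\ref{qc}). The last sentence of the theorem follows from Theorem 2(c).

For zero discord, Eq.~(\ref{main}) with $Z=C$ is exactly Eq.~(\ref{tl}). Theorem 2 also adds a converse to the classical theory. If $\rho$ is diagonal, we may dephase the input of the actuations constructed above. This leaves $\Hcl$ unchanged, does not increase $\Hop$, and makes them transition matrices. So for {\it every} classical joint distribution, and not only in special examples, $I(X;C)$ is the smallest constant that can stand in Eq.~(\ref{tl}) for all classical actuations of the enlarged plants.

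We next ask what can be said from the mutual information alone. Let
\[
v(b)=\max\{p-q:\ 0\le q\le p\le1,\ D(p\|q)\le b\}
\]
be the curve that appears in the sharp form of Pinsker's inequality \cite{fht}.

{\it Theorem 4.---}For all $d\ge2$ and $b\ge0$,
\begin{equation}
v(b)\log d-8\le\sup_{I(X;C)\le b}G(\rho)\le v(b)\log d+1,\label{law}
\end{equation}
where the supremum is over all controllers and states. The lower bound is reached with a classical plant, a controller of dimension $d^2$, and an actuation that is unitary on $XC$.

{\it Proof.---}Let $\tau$ be the product of the marginals of $\rho$. The test that best distinguishes $\rho$ from $\tau$ accepts them with probabilities $p$ and $q$ such that $p-q=T(\rho,\tau)$. Monotonicity of relative entropy gives $D(p\|q)\le I(X;C)\le b$, so $T\le v(b)$. Equation (\ref{main}) for this one-term ensemble is the upper bound.

For the lower bound we choose the tests at random, as in constructions of locking states \cite{hlsw}. Let $\dim C_1=d$, let $P$ have rank $k$ with $1\le k\le d-1$, and let the $V_x$ be independent and Haar distributed. Write $\delta_x(\sigma)=\Tr P_x\sigma-k/d$, and let $K$ be the maximum over $\sigma$ of the Euclidean norm $\|\delta(\sigma)\|$. By convexity it is attained at a pure state. We claim that $K\le5$ for some choice of the $V_x$.

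For a fixed pure state the $\delta_x$ are independent centered Beta$(k,d-k)$ variables. They satisfy $\mathbb E\,e^{t\delta_x}\le e^{t^2/[8(d+1)]}$ for all real $t$ \cite{ma}. Setting $t=\sqrt{2d}\,\xi$ and averaging over a standard normal $\xi$ gives $\mathbb E\,e^{d\delta_x^2}\le\sqrt2$. Hence
\[
\Pr\{\|\delta\|>5/2\}\le2^{d/2}e^{-25d/4}.
\]
The unit sphere of $\mathbb C^d$ has a $\frac14$-net of at most $9^{2d}$ points. Since $81\sqrt2<e^{25/4}$, some choice of the $V_x$ has $\|\delta\|\le5/2$ on the whole net. If two unit vectors are within distance $1/4$, their projectors differ by $t(\phi-\phi')$, where $0\le t\le1/4$ and $\phi,\phi'$ are pure states. Thus $K\le5/2+K/2$, which proves the claim.

If $v(b)\le1/d$, the lower bound is negative, and a product state with $U=1$ suffices. Otherwise let $(p,q)$ attain $v(b)$, so that $q>0$, and set $k=\lceil qd\rceil$. Then $q\le k/d<q+1/d<p$, which gives $1\le k\le d-1$ and $D(p\|k/d)\le b$. Use the gate (\ref{gate}) and the state (\ref{state}) with $k/d$ in place of $q$. Theorem 1 and Eq.~(\ref{closed}) give $I(X;C)\le b$ and
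\[
\Hcl-\Hop\ge v(b)\log d-\frac{\log d}{d}-1-6\kappa .
\]
The last three terms subtract less than 8, which completes the proof.

Taking $p=1$ shows that $v(b)\ge1-2^{-b}$. With $b=\log\log d$ bits, a coherent controller can therefore gain $\log d-9$ bits over open-loop control. This is nearly all the entropy that the plant can hold, and it is exponentially more than the $\log\log d$ bits allowed to a classical controller.

As a first illustration, we show that the failure of Eq.~(\ref{tl}) does not require large systems. Let plant and controller be qubits coupled by the partial swap $U=\cos\theta+iS\sin\theta$, with any $0<\theta<\pi/2$. Let $\rho_0=\alpha\otimes\proj0$ be an optimal open-loop input. We may take this form because a pure controller state is optimal and $U$ commutes with joint rotations. The input $\frac12\otimes\proj0$ yields the output $\frac12\cos^2\theta+\proj0\sin^2\theta$, so $\Hop>0$ and $\alpha$ has full rank. Since $\alpha$ dominates a multiple of the identity, $\beta={\cal N}(\rho_0)$ has full rank too. Also $H(\beta)<1$, so $Y=-\log\beta$ is not a multiple of the identity. Put $W=U^\dagger(Y\otimes1)U$. Its block between the controller states $\bra1$ and $\ket0$ is
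\[
W_{10}=\sin^2\theta\,\bra1Y\ket0\,1+i\sin\theta\cos\theta\,\big[Y,\ket0\bra1\big].
\]
The second term is traceless. It is nonzero, because a Hermitian matrix that commutes with $\ket0\bra1$ is a multiple of the identity. The corresponding block of $[W,\rho_0]$ is $W_{10}\alpha\ne0$, so $L=i[W,\rho_0]$ is Hermitian and nonzero.

Let the controller observe the plant weakly, producing $\rho(t)=e^{itL}\rho_0e^{-itL}$. Then $H(XC)=H(\alpha)$. The controller has population $O(t^2)$ in $\ket1$, so $H(C)=O(t^2\log\frac1t)$. The derivative of $H(X')$ at $t=0$ is $i\Tr W[L,\rho_0]=-\Tr L^2$. Consequently
\begin{align*}
&\Hcl-\Hop-I(X;C)\\
&\quad=H(\beta)-H(X')-H(C)=t\Tr L^2-O(t^2\log\tfrac1t),
\end{align*}
which is positive for small $t>0$. Every nontrivial partial swap thus violates Eq.~(\ref{tl}). The gain is of first order in the coherence while the cost in information is of nearly second order, much as in the reversal of heat flow by initial correlations \cite{micadei}.

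As a second illustration, let the controller be one qubit and the plant be large. The largest advantage then depends sharply on the kind of correlation allowed:
\begin{equation}
\sup_\rho G(\rho)=\begin{cases}O(1),&\text{zero discord},\\ \log\log d+O(1),&\text{separable},\\ \frac12\log d+O(1),&\text{unrestricted}.\end{cases}\label{three}
\end{equation}
The first line holds because $G\le I(X;C)\le1$ for zero discord.

For the second line, recall that the pure qubit states within trace distance $\sqrt u$ of a given one have uniform measure $u$, for $u\le1$. Write a separable state as $\rho=\sum_ip_i\alpha_i\otimes\psi_i$ with pure $\psi_i$. Given $i$, draw a pure state $\phi$ uniformly within distance $\sqrt t$ of $\psi_i$. Use $\phi$ both as the label $z$ and as the controller state $\sigma_z$, and let $\alpha_z$ be the plant state conditioned on $\phi$. Then $H(X)-s\le I(i;\phi)\le\log(1/t)$. The mean of $\phi$ given $i$ is $(1-t/2)\psi_i+(t/2)(1-\psi_i)$, so $T\le t/2$. With $t=1/\log d$, Eq.~(\ref{main}) gives $G\le\log\log d+3/2$.

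To match this, choose greedily $d$ pure states $\psi_x$ at mutual distances at least $d^{-1/2}$. Take $M=\sum_x\proj x\otimes\psi_x$, the state $\rho=M/d$, and the actuation (\ref{test}). Then $\Hcl=\log d$. The maximum in Eq.~(\ref{testopen}) is attained at a pure $\sigma$. With $u_x=1-\Tr\psi_x\sigma$, dephasing $\alpha$ and the Gibbs variational principle bound it by $\log\sum_x2^{-\lambda u_x}$. The open balls of radius $\frac12d^{-1/2}$ around the $\psi_x$ are disjoint, so at most $4d(\sqrt u+\frac12d^{-1/2})^2\le2+8du$ of the $u_x$ are at most $u$. For $d\ge3$, integration by parts gives
\[
\sum_x2^{-\lambda u_x}\le2+\frac{8d}{\lambda\ln2},
\]
and hence $\Hop\le\log d-\log\log d+O(1)$.

For the third line, dephasing the controller gives a state $\tau$ of the form (\ref{qc}) with $T\le1/2$ and $H(X)-s\le1$. Thus $G\le\frac12\log d+2$. Conversely, regard $2\lfloor d/2\rfloor$ levels of the plant as a qubit together with a maximally mixed register. Entangle this qubit maximally with the controller, and let $M$ project onto the support of the resulting state. Then $\Hcl\ge\lambda$ for the actuation (\ref{test}). Product states pass the test with probability at most $1/2$, so Eq.~(\ref{testopen}) gives $\Hop\le\log d-\lambda/2$. This establishes Eq.~(\ref{three}).

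In summary, we have determined how much one step of feedback can improve on open-loop control for any finite-dimensional plant and controller. The advantage is governed by the classical information needed to reproduce their correlations, together with a penalty for reproducing them only approximately. For large plants this quantity coincides with the mutual information exactly when the controller's record is classical, and the Touchette-Lloyd inequality is then the best possible. For coherent controllers it can be exponentially larger than the mutual information. Our formulas are exact in the limit of Eq.~(\ref{limit}), while in fixed dimension they leave the additive constants of Eqs.~(\ref{onebit}) and (\ref{law}) undetermined. It also remains open to characterize the individual actuations for which Eq.~(\ref{tl}) holds in every quantum state.

\end{document}
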